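# Perfect entangling gates of arbitrary precision under frequency drift via cyclic chirped pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reinforcement learning has produced perfect entangling (PE) gates for two fixed-frequency transmons and a tunable coupler with errors near $10^{-4}$. Training for wider frequency drift was found to cost precision. We prove that this trade-off is not a property of the device. One explicit pulse reaches any error $\varepsilon$ simultaneously for all qubit frequencies within $\pm1\%$ and all couplings within $\pm5\%$ of their nominal values. It lasts $O(\ln\varepsilon^{-1}\ln\ln\varepsilon^{-1})$, and every such pulse needs time $\Omega(\ln\varepsilon^{-1})$. The pulse repeats a cyclic permutation of the eigenstates six times. The unknown conditional phases then cancel, and the sign of the permutation leaves a controlled-Z (CZ) gate. The time bounds are asymptotic and do not improve on the 10 ns gate known for the nominal device.

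## 1 Introduction

A two-qubit gate is a perfect entangler if it maps some product state to a maximally entangled state. Pulses for such gates are designed for a nominal Hamiltonian, and they degrade when its parameters drift. This raises two questions: how precise can one pulse be over a given range of drift, and how long must it last?

Grech et al. [1] studied this problem numerically for the tunable-coupler architecture of McKay et al. [2]. Their reinforcement learning (RL) agent found PE gates of about 10 ns. Its pulse tolerated a $\pm1\%$ sweep of the qubit frequencies better than pulses from Krotov's method. The learned policy kept an error of about $1.6\times10^{-4}$ on a window of roughly $3\times2$ MHz. Training with $\pm0.1\%$ drift broadened the useful region, but the errors then stayed above $10^{-4}$.

Other approaches to uncertain parameters include ensemble optimization [3], RL corrections to optimized pulses [4] and robust flux pulses [5]. Recent analytic corrections suppress leakage in fast flux-controlled gates [6,7]. To our knowledge, none of these works guarantees arbitrary precision on a fixed range of drift.

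### 1.1 Quantum control with chirped pulses

Uniform guarantees are the subject of ensemble control [8]. Chirped pulses permute the levels of a ladder within the rotating wave approximation [9], and one real control can steer an ensemble of qubits [10]. The closest rigorous result is that of Liang, Boscain and Sigalotti [11]. They transfer population between two levels of a multilevel system with uncertain frequencies. Their error bound falls as a power of the duration, and the final phase is undetermined. An entangling gate also requires control of that phase.

For two levels, a pair of identical adiabatic passages cancels the dynamical phase. This idea comes from magnetic resonance [12] and underlies several Rydberg gates [13,14]. We extend it to complete cycles through the excitation sectors of a multilevel device.

### 1.2 Objectives

Let $T_*(\varepsilon)$ be the infimum of the durations of pulses with amplitude at most 1.5 GHz whose cost, as defined in [1], is at most $\varepsilon$ throughout the uncertainty set of Section 2.2. That set spans about $118\times101$ MHz in the qubit frequencies. We show that, for all sufficiently small $\varepsilon$,

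$$(0.49\ \mathrm{ns})\,\ln\frac1\varepsilon\;\le\;T_*(\varepsilon)\;\le\;C\,\ln\frac1\varepsilon\,\ln\ln\frac1\varepsilon. \tag{1}$$

Section 2 defines the problem, Section 3 constructs the pulse, and Section 4 proves both bounds. Spectral and adiabatic estimates are given in Appendices A and B. No simulations are used. The letters $C$ and $c$ denote positive constants independent of $\varepsilon$, of the pulse duration and of the device within the uncertainty set.

## 2 Background

### 2.1 Cost function

Let $\hat O$ be the $4\times4$ block of the propagator on the logical states. The cost of [1] is

$$J_T=\tfrac14(1-\mathcal C)+\tfrac34(1-\mathcal U),\qquad \mathcal U=\tfrac14\operatorname{Tr}\hat O^\dagger\hat O .$$

The gate concurrence $\mathcal C$ is the largest concurrence produced from a product state [15]. We evaluate it on the unitary polar factor of $\hat O$.

Concurrence is 2-Lipschitz in the state. Moreover, if $\hat O$ is within $\eta$ of a unitary in operator norm, its polar factor is within $2\eta$ of that unitary. A gate within $\eta$ of a perfect entangler therefore has $J_T\le3\eta$.

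### 2.2 Problem definition

The Hamiltonian is

$$H(t)=\sum_{j=1,2,c}\Big[\omega_jn_j+\frac{\alpha_j}2n_j(n_j-1)\Big]+V+u(t)\,n_c,\qquad V=\sum_{j=1,2}g_j(b^\dagger a_j+a_j^\dagger b),$$

with $n_j=a_j^\dagger a_j$ for the qubits and $n_c=b^\dagger b$. We write $G=(g_1^2+g_2^2)^{1/2}$. Numerical frequencies below are in MHz and omit a factor $2\pi$.

**Table 1.** Parameters of [1] and the uncertainty set $\mathcal D$.

| | Frequency | Anharmonicity | Coupling |
|---|---|---|---|
| Qubit 1 | $5889.9\pm1\%$ | $324\,\sigma$ | $100\pm5\%$ |
| Qubit 2 | $5031.1\pm1\%$ | $235\,\sigma$ | $71.4\pm5\%$ |
| Coupler | $7445\pm5$ | $230\,\sigma$ | |

The model as printed in [1] has $\sigma=+1$, whereas physical transmons have $\sigma=-1$. We treat both signs. The five uncertain parameters vary independently and are constant during the gate. The anharmonicities are known, and we put $\Lambda=\alpha_1+\alpha_2+\alpha_c$.

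States are labelled $|n_1n_2n_c\rangle$. The excitation number $N$ is conserved, and the sectors $N=0,1,2$ have dimensions $1,3,6$. Three levels per transmon describe these sectors exactly.

By default the logical states are the *bare* states $|000\rangle,|010\rangle,|100\rangle,|110\rangle$. We also consider the *dressed* basis, formed by the corresponding eigenstates of $H$ at $u=0$.

## 3 Pulse design

### 3.1 Cyclic echo

Consider a round of duration $\tau$ whose propagator has blocks $W_1$ and $W_2$ on the sectors $N=1,2$. Put $\Phi=\int_0^\tau(\omega_1+\omega_2+\omega_c+u)\,dt$.

**Lemma 1.** *Suppose each $W_N$ is within $\eta$ of a unitary $M_N$ that permutes an orthonormal basis of the sector in a single cycle, with arbitrary phases. Then*

$$\|W_1^6-e^{-2i\Phi}\|\le12\eta,\qquad \|W_2^6+e^{-4i\Phi-i\Lambda\tau}\|\le12\eta .$$

*Proof.* After a full cycle, each basis vector has collected the product of all the phases. A 3-cycle is even and a 6-cycle is odd, so $M_1^3=\det M_1$ and $M_2^6=-\det M_2$. Replacing $M_N$ by $W_N$ changes the sixth power by at most $6\eta$. It also changes $(\det M_1)^2$ and $\det M_2$ by at most $6\eta$.

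The trace of $H$ on $N=1$ is $\omega_1+\omega_2+\omega_c+u$. Its trace on $N=2$ is four times this, plus $\Lambda$. Hence $\det W_1=e^{-i\Phi}$ and $\det W_2=e^{-4i\Phi-i\Lambda\tau}$ exactly. ∎

If $\Lambda\tau\in2\pi\mathbb Z$, six rounds therefore approximate

$$U_{\rm CZ}=e^{-2i\Phi N}(-1)^{N(N-1)/2}\qquad(N\le2). \tag{2}$$

This is a CZ gate up to local phases. Since it is a scalar on each sector, it is free of leakage in both the bare and the dressed basis.

### 3.2 Chirps

We realize the cycles with

$$u(t)=u_0+a(t)\cos\Theta(t),\qquad \dot\Theta=\nu(t),\qquad u_0=1445 .$$

Let $H_b$ be the Hamiltonian at $u=u_0$. Denote its eigenvalues and real unit eigenvectors by $E_j$ and $v_j$, labelled by the nearest bare level. Write $X_{jk}=\langle v_j|X|v_k\rangle$ and $n_{jk}=(n_c)_{jk}$.

Two levels of one sector have a *$q$-photon resonance* at $\nu=(E_k-E_j)/q$. Its strength, for $q=1$ and $q=2$ respectively, is

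$$\kappa=n_{jk},\qquad\qquad \kappa=\sum_l\frac{n_{jl}n_{lk}}{\bar E-E_l},\quad \bar E=\frac{E_j+E_k}2. \tag{3}$$

**Table 2.** Frequency windows of the three chirps.

| Chirp | $\sigma=-1$ | $\sigma=+1$ | One-photon pairs | Two-photon pair |
|---|---|---|---|---|
| 1 | 2885–3140 | 2860–3115 | 100↔001, 110↔011 | 200↔002 |
| 2 | 3750–3970 | 3750–3970 | 010↔001, 110↔101 | 020↔002 |
| 3 | 3520–3740 | 3980–4200 | 011↔002 | none |

**Lemma 2.** *For every device in $\mathcal D$, each window contains the listed resonances in its interior and no other resonance of any order. All listed resonances have $\kappa\ne0$.*

The proof is in Appendix A.

A chirp over a window $[\nu_-,\nu_+]$ follows three straight segments in the $(a,\nu)$ plane:

$$(0,\nu_-)\to(a_*,\nu_-)\to(a_*,\nu_+)\to(0,\nu_+).$$

We analyse it one sector at a time with the Floquet operator [16]

$$K=H_b+a\cos\theta\,n_c-i\nu\,\partial_\theta ,$$

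which acts on $2\pi$-periodic vector functions of $\theta$.

**Lemma 3.** *There is an $a_*\in(0,55]$ such that, for every device in $\mathcal D$, all eigenvalues of $K$ are simple along each chirp. Following the eigenvectors exchanges the levels of each listed pair and fixes the other levels.*

*Proof.* At $a=0$ the eigenvectors are $e^{im\theta}v_j$, with eigenvalues $E_j+m\nu$. Shifting $m$ is a symmetry, so it suffices to follow one copy of each level.

By Lemma 2, and because the listed pairs are disjoint, an unlisted level meets no other eigenvalue in the window. For a listed pair, $E_j$ and $E_k-q\nu$ cross once in the interior and meet no third eigenvalue. By compactness, these separations persist uniformly on $\mathcal D$ for small $a$, as does simplicity at $\nu_\pm$.

Suppose the pair merges into a double eigenvalue $\lambda$ for some small $a>0$. The $2\times2$ Schur complement of $K-\lambda$ on $\operatorname{span}(v_j,e^{-iq\theta}v_k)$ must then vanish. Its diagonal entries give $\lambda-E_j=O(a)$ and $E_k-E_j-q\nu=O(a)$. Its off-diagonal entry is therefore $(a/2)^q\kappa+O(a^{q+1})$. This cannot vanish for small $a$, since $|\kappa|$ has a positive minimum on $\mathcal D$.

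The lower eigenvalue of the pair thus remains the lower one. It belongs to $j$ at $\nu_-$ and to $k$ at $\nu_+$. ∎

### 3.3 Time dependence

Parametrize each segment affinely by $p\in[0,1]$. For an integer $n\ge2$, traverse it according to

$$p=\chi(t/h),\qquad \chi(x)=\tfrac12\big(1+\tanh\sinh x\big),\qquad |t|\le hS, \tag{4}$$

where $h=C_0n$ and $S=1+\ln 2n$.

**Lemma 4.** *Let $v(p,\theta)$ be a normalized eigenvector of $K$ whose eigenvalue is simple along the segment for all devices in $\mathcal D$. For a sufficiently large fixed $C_0$, the evolution under (4) maps $v(0,\Theta_{\rm start})$ to a phase times $v(1,\Theta_{\rm end})$, with error at most $Ce^{-n}$.*

The proof is in Appendix B.

A round consists of chirps 1, 2 and 3, each started at $\Theta=0$, followed by a wait at $u_0$. The wait is chosen so that $\Lambda\tau\in2\pi\mathbb Z$ and is shorter than $2\pi/|\Lambda|<1.3$ ns. The complete pulse $u_n$ consists of six identical rounds. It does not depend on which device in $\mathcal D$ is driven.

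## 4 Results

Section 4.1 establishes a speed limit for all robust pulses. Section 4.2 shows that $u_n$ nearly attains it, and Section 4.3 describes the scope of the result.

### 4.1 Speed limit baseline

**Theorem 1.** *Let a pulse of duration $T$ have $J_T\le\varepsilon$ throughout $\mathcal D$, and put $L=\ln(1/\varepsilon)$.*

*(a) In the bare basis, for any fixed bound on $|u|$,*

$$T\ge\frac{w}{\pi g_2^2}\,L-O(L^{1/3}\ln L),$$

*where $w$ is the half-width of the range of $\omega_2$. At the nominal coupling, $w/(\pi g_2^2)\approx0.50$ ns.*

*(b) In the dressed basis, $T\ge cL-C$, with no restriction on the amplitude.*

Both parts use the two-constants theorem [17]. If a holomorphic $F$ is bounded by $M$ on a domain and by $m\le M$ on an interval in the domain or its boundary, then $\|F(z)\|\le m^\mu M^{1-\mu}$. Here $\mu>0$ is the harmonic measure of the interval seen from $z$.

*Proof of (a).* Keep all parameters except $\omega_2$ nominal, and write $g=g_2$.

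We first note that $T$ is bounded below. Since $\|V\|\le2G$ on $N\le2$, the block $\hat O$ is within $2GT$ of a local gate, so $\mathcal C\le8GT$. For $\varepsilon\le1/8$ this gives $T\ge1/(16G)$.

Evolve $|001\rangle$, and let $\psi_1,\psi_2,\psi_c$ be its amplitudes on the three transmons. The vector $F(\omega_2)=(\psi_1(T),\psi_2(T))$ is entire. Its norm is at most 1 for $\operatorname{Im}\omega_2\le0$, where the evolution is contractive.

For real $\omega_2$, unitarity shows that $\|F\|^2$ is the total leakage from $|100\rangle$ and $|010\rangle$. On the uncertainty interval, therefore, $\|F\|^2\le4(1-\mathcal U)\le16\varepsilon/3$. If $\bar\omega_2$ is the centre of the interval, the two-constants theorem gives

$$\ln\|F(\bar\omega_2-is)\|\le-\frac1\pi\arctan\Big(\frac ws\Big)\ln\frac3{16\varepsilon}. \tag{5}$$

We now bound the left side from below for $s>2g$. Work in the frame rotating at $\bar\omega_2$, and put $r=(|\psi_1|^2+|\psi_c|^2)^{1/2}$. Then

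$$\dot\psi_2=-s\psi_2-ig\psi_c,\qquad |\dot r|\le g|\psi_2| .$$

The ratio $y=|\psi_2|/r$ starts at zero and satisfies $\dot y\le g-sy+gy^2$. Hence $gy\le\gamma$, where $\gamma$ is the smaller root of $\gamma^2-s\gamma+g^2=0$. It follows that

$$r(t)\le e^{\gamma(T-t)}r(T),\qquad r(T)\ge e^{-\gamma T}.$$

The amplitude bound gives $|\dot\psi_c|\le Br$, with $B$ independent of $s$. Integrating $\ddot\psi_2=-s\dot\psi_2-ig\dot\psi_c$ from $\dot\psi_2(0)=-ig$ yields

$$|\dot\psi_2(T)|\le g\,r(T)\Big[e^{-(s-\gamma)T}+\frac B{s-\gamma}\Big].$$

Because $T\ge1/(16G)$, the bracket is at most $1/2$ once $s$ exceeds a fixed value. At time $T$ we then have

$$r\le|\psi_1|+|\psi_c|\le|\psi_1|+\frac sg|\psi_2|+\frac r2,$$

so $\|F(\bar\omega_2-is)\|\ge(g/4s)\,e^{-\gamma T}$. Combining this with (5) gives

$$\gamma T+\ln\frac{4s}g\ge\frac1\pi\arctan\Big(\frac ws\Big)\ln\frac3{16\varepsilon}.$$

Finally, $\gamma=(g^2/s)(1+O(s^{-2}))$. The choice $s=gL^{1/3}$ proves (a). ∎

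*Proof of (b).* Call a quantity *small* if it is at most $Ce^{CT}\varepsilon^{c}$, with constants independent of the pulse. For complex parameters in a compact set, the propagator $U$ has norm at most $e^{CT}$, because the control term is Hermitian. Applying the two-constants theorem along a chain of discs shows that smallness on an interval survives analytic continuation along any fixed path.

Let $P_1,P_2,P_c$ be the idle eigenprojectors on $N=1$, and let $Q$ project on the dressed $|110\rangle$. The leakage $P_cU(1-P_c)$ is small on $\mathcal D$. The characteristic polynomial on $N=1$ is

$$(\lambda-\omega_1)\big[(\lambda-\omega_c)(\lambda-\omega_2)-g_2^2\big]-g_1^2(\lambda-\omega_2).$$

It is linear in $\omega_1$ with coprime coefficients, and hence irreducible. So there are loops in the complex $\omega_1$ plane that continue $P_c$ into $P_1$ and into $P_2$. Thus $P_jU(1-P_j)$ is small for $j=1,2$, uniformly for $g_1$ in a short interval about its nominal value, with the other parameters nominal.

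On that interval, $\hat O$ differs by a small amount from a diagonal unitary. Its diagonal entries are $1$, $z_j=\operatorname{tr}P_jU$ and $z_{12}=\operatorname{tr}QU$. A diagonal unitary has concurrence $|z_{12}-z_1z_2|/2$, so $\mathcal C\ge1-4\varepsilon$ forces $z_{12}+z_1z_2$ to be small.

Now continue along the real axis to $g_1=0$. The relevant eigenvalues remain simple by Weyl's inequality, since their bare separations exceed $2\|V\|$. Both $z_{12}+z_1z_2$ and $P_2U(1-P_2)$ remain small.

At $g_1=0$ qubit 1 is decoupled, so $z_{12}=z_1z_2$ and $|z_1|=1$. Hence $|z_2|$ and $1-|z_2|^2$ are both small. This requires $Ce^{CT}\varepsilon^c\ge1$, which is (b). ∎

### 4.2 Robustness of the cyclic pulse

**Theorem 2.** *For either sign $\sigma$, the pulse $u_n$ has amplitude at most 1.5 GHz and duration at most $Cn\ln n$. For every device in $\mathcal D$, its propagator on $N\le2$ satisfies*

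$$\|U-U_{\rm CZ}\|\le Ce^{-n}.$$

*In particular, $J_T\le Ce^{-n}$ throughout $\mathcal D$, in both the bare and the dressed basis.*

*Proof.* The amplitude is at most $u_0+a_*\le1500$. The pulse has 54 segments of duration $2hS$ and six short waits, which gives the bound on its length.

By Lemmas 3 and 4, each chirp exchanges the pairs of Table 2, up to phases and an error $Ce^{-n}$. The wait is diagonal in the basis $v_j$. Composing chirps 1, 2 and 3 in that order gives

$$100\to010\to001\to100,$$

$$110\to002\to200\to020\to011\to101\to110 .$$

Each sector is permuted in a single cycle. Lemma 1 applies with $\eta=Ce^{-n}$ and yields (2). The bound on $J_T$ follows from Section 2.1. ∎

Taking $n=\lceil\ln(C/\varepsilon)\rceil$ and using Theorem 1(a) proves (1).

### 4.3 Generalization and limitations

Choosing the wait so that $\Lambda\tau\equiv\pi-\varphi \pmod{2\pi}$ gives any conditional phase $\varphi$ with the same guarantees. A direct exchange coupling between the qubits does not change the traces in Lemma 1, and simplicity of the Floquet eigenvalues is an open condition. The same pulse therefore tolerates a sufficiently small unknown direct coupling. The scaling $n\ln n$ does not depend on the number of uncertain parameters.

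The result has four limitations.

1. **The constants are not evaluated.** The two-photon gaps are of order $a_*^2$, so we expect the unoptimized pulse to be far slower than the 10 ns gate of [1], and probably too slow for present coherence times.
2. **The model is coherent.** Like the training model of [1], it omits decoherence and counter-rotating couplings. We also allow continuous waveforms in place of a 50 ps grid.
3. **The sum $\Lambda$ must be known.** An error $\delta\Lambda$ shifts the conditional phase by $T\delta\Lambda/6$. This is unavoidable for gates that are scalar on each sector, because taking determinants gives $6\varphi\equiv-\Lambda T\pmod{2\pi}$.
4. **The local phases depend on the drift.** The phase $\Phi$ contains $\omega_1+\omega_2+\omega_c$. It does not affect $J_T$, but it must be tracked in a circuit.

## 5 Conclusions & Outlook

In the device of [1], the precision of a PE gate has no floor anywhere in the $\pm1\%$ range of frequency drift. One open-loop pulse reaches any prescribed error on the whole range, without training or access to the quantum state. Its duration is optimal up to a factor of order $\ln\ln(1/\varepsilon)$. Whether that factor is necessary remains open.

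The echo also suggests a way to look for shorter pulses, since it does not require adiabatic rounds. For a $d\times d$ unitary, the elementary symmetric functions of the eigenvalues satisfy $e_{d-k}=e_d\,\bar e_k$. By Newton's identities and the Cayley–Hamilton theorem, the conclusion of Lemma 1 therefore holds exactly whenever

$$\operatorname{tr}W_1=\operatorname{tr}W_2=\operatorname{tr}W_2^2=\operatorname{tr}W_2^3=0 .$$

These four basis-independent quantities could serve as a cost for RL or gradient-based optimization of a single round.

## Appendix A Spectral estimates

This appendix proves Lemma 2. On $\mathcal D$ we have

$$d_1=\omega_c+u_0-\omega_1=3000\pm64,\qquad d_2=\omega_c+u_0-\omega_2=3859\pm56,\qquad \delta=\omega_1-\omega_2=859\pm110,$$

together with $95\le g_1\le105$ and $67.8\le g_2\le75$.

### A.1 Eigenvalues and resonances

On $N=2$ we have $\|V\|=2G<259$. The nonzero elements of $V$ are:

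- $g_1$ on 110–011, and $\sqrt2g_1$ on 200–101 and 101–002. These pairs have bare gaps of at least 2612.
- $g_2$ on 110–101, and $\sqrt2g_2$ on 020–011 and 011–002. These pairs have bare gaps of at least 3568.

For a bare level $j$ with energy $E_j^0$, define

$$\phi_j=|j\rangle+o_j,\qquad o_j=\sum_{l\ne j}\frac{\langle l|V|j\rangle}{E_j^0-E_l^0}\,|l\rangle .$$

Then $(H_b-E_j^0)\phi_j=Vo_j$. The table lists the bare energies relative to 110 and the resulting bounds.

| $j$ | 110 | 200 | 020 | 011 | 101 | 002 |
|---|---|---|---|---|---|---|
| $E_j^0$ | $0$ | $\delta+\alpha_1$ | $-\delta+\alpha_2$ | $d_1$ | $d_2$ | $d_1+d_2+\alpha_c$ |
| $\lVert o_j\rVert\le$ | 0.046 | 0.057 | 0.030 | 0.059 | 0.084 | 0.065 |
| Distance $D_j$ to other bare levels $\ge$ | 425 | 425 | 514 | 749 | 749 | 2706 |
| $\eta_j\le$ | 0.030 | 0.037 | 0.016 | 0.022 | 0.030 | 0.007 |

Each residual is at most $259\|o_j\|<22$, so exactly one eigenvalue lies within 22 of each $E_j^0$. The last row bounds the component of $\phi_j$ orthogonal to $v_j$, using $\eta_j\le259\|o_j\|/(D_j-22)$. The component along $v_j$ has norm between 0.999 and 1.004. On $N=1$ the same argument gives shifts below 22.

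The resonances therefore lie in the following ranges.

| Pair | $q$ | Range of $\nu$ |
|---|---|---|
| 100–001, 110–011 | 1 | $3000\pm108$ |
| 010–001, 110–101 | 1 | $3859\pm100$ |
| 200–101 | 1 | $3000-324\sigma\pm108$ |
| 101–002 | 1 | $3000+230\sigma\pm108$ |
| 020–011 | 1 | $3859-235\sigma\pm100$ |
| 011–002 | 1 | $3859+230\sigma\pm100$ |
| 200–011 | 1 | $2141-324\sigma\pm218$ |
| 020–101 | 1 | $4718-235\sigma\pm210$ |
| 200–002 | 2 | $3000-47\sigma\pm86$ |
| 020–002 | 2 | $3859-2.5\sigma\pm78$ |
| 110–002 | 2 | $3429.5+115\sigma\pm82$ |

Pairs with equal $n_c$ resonate only below 2100. Higher orders of the tabulated pairs lie below 2700, and the one-photon resonances of the last three pairs lie above 5700. Comparison with Table 2 proves the first statement of the lemma.

### A.2 Resonance strengths

On $N=1$, $n_{jk}$ is the product of the coupler components of $v_j$ and $v_k$. An eigenvector with no coupler component would be supported on one qubit, since $\omega_1\ne\omega_2$. That is impossible for $g_1,g_2\ne0$, so $n_{jk}\neq0$.

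On $N=2$, put $Y=[V,n_c]$, so that $Y_{jk}=(E_j-E_k)n_{jk}$. The operators $V$ and $Y$ have the same norm, their bare entries have the same moduli, and both flip the parity of $n_c$.

Let $X$ be either operator, and choose signs so that $\langle v_j|\phi_j\rangle>0$. Projecting $\phi_j,\phi_k$ on $v_j,v_k$ changes $\langle\phi_j|X|\phi_k\rangle$ by at most $261(\eta_j+\eta_k)$. Normalizing changes the result by at most 0.8%. This gives three bounds.

1. If $j,k$ have opposite parity, then $\langle\phi_j|X|\phi_k\rangle=\langle j|X|k\rangle+\langle o_j|X|o_k\rangle$. Hence $|X_{jk}-\langle j|X|k\rangle|\le1.5+17.5+1.4<21$.
2. If $j\ne k$ are both even, then $\langle\phi_j|X|\phi_k\rangle=\langle j|X|o_k\rangle+\langle o_j|X|k\rangle$, and $\|X|j\rangle\|,\|X|k\rangle\|<183$. Hence $|X_{jk}|\le1.003\,(183\times0.122+17.5)<40$.
3. For $V_{020,002}$, the two terms in item 2 have opposite signs, and each has modulus at most $2g_2^2/3568<3.2$. Hence $|V_{020,002}|\le1.003\,(3.2+261\times0.023)<10$.

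Item 1 shows that all listed one-photon strengths are nonzero, since $67.8>21$.

For a two-photon pair, put $\nu=(E_k-E_j)/2$ and $x_l=E_l-\bar E$. Then $Y_{jl}Y_{lk}=(\nu^2-x_l^2)n_{jl}n_{lk}$. The identity $[n_c,[n_c,H_b]]=V$ gives $\sum_lx_ln_{jl}n_{lk}=-V_{jk}/2$. Equation (3) becomes

$$\nu^2\kappa=\frac{V_{jk}}2+\sum_{l\ne j,k}\frac{Y_{jl}Y_{lk}}{\bar E-E_l}.$$

For 020–002, the bare value of $\bar E$ is $d_1+232.5\sigma$. The term $l=011$ has modulus at least $(95.8-21)^2/276.5>20$. The term $V_{jk}/2$, the term $l=101$ and the two even terms total at most

$$5+\frac{21\times170}{472}+\frac{2\times40^2}{1800}<15 .$$

For 200–002, the bare value of $\bar E$ is $d_2+277\sigma$. The term $l=101$ has modulus at least $(134.3-21)^2/321>39$. The term $V_{jk}/2$, the term $l=011$ and the two even terms total at most

$$20+\frac{21\times128}{428}+\frac{2\times40^2}{1800}<29 .$$

In both cases $\kappa\ne0$. ∎

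## Appendix B Adiabatic estimate

This appendix proves Lemma 4. We adapt the optimal truncation argument of Hagedorn and Joye [18] to the Floquet operator and to the finite ramp (4).

The operators $K(p)$ form an analytic family with fixed domain $H^1$, the Sobolev space of periodic functions. By analytic perturbation theory [19] and compactness, the eigenvalue $\lambda$, the eigenvector $v\in H^1$ and the reduced resolvent $R:L^2\to H^1$ extend holomorphically to a neighbourhood of $[0,1]$. The neighbourhood and the bounds are uniform on $\mathcal D$.

For real $p$, $K$ is real and symmetric in the Fourier basis. Let $(\cdot,\cdot)$ be the bilinear form in that basis, and choose $v$ real with $(v,v)=1$. Regard all quantities as functions of $x=t/h$, with a prime for $d/dx$. Then $(v,v')=0$.

For a small fixed $\rho\le1/2$, the function $\chi$ maps the strip $|\operatorname{Im}x|\le\rho$ into the above neighbourhood. Put $\beta=\rho/(n+1)$ and

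$$w_k(x)=\exp\big(-\tfrac12e^{|\operatorname{Re}x|-k\beta}\big).$$

The explicit form of $\chi$ gives $\|v'\|_{H^1}\le Cw_0$ on the strip.

Starting from $f_0=1$ and $y_0=0$, define

$$y_{k+1}=iR(f_kv'+y_k'),\qquad f_{k+1}(x)=\int_{-\infty}^x(v',y_{k+1})\,dx',\qquad \xi_k=f_kv+y_k,$$

with the integral taken horizontally. Since $(v,y_k)=0$, we have $(v,\xi_k')=0$. Therefore $(K-\lambda)\xi_{k+1}=i\xi_k'$.

We claim that, on $|\operatorname{Im}x|\le\rho-k\beta$ and for $k\le n$,

$$\|y_k\|_{H^1}\le(Mn)^kw_k,\qquad |f_k|\le C(Mn)^k, \tag{6}$$

for a constant $M$. The bound on $f_k$ follows from the bound on $y_k$, because $w_0$ is integrable. On a disc of radius $\beta$ about $x$, the weight $w_k$ is at most $w_{k+1}(x)$. Cauchy's estimate thus gives $\|y_k'\|_{H^1}\le\beta^{-1}(Mn)^kw_{k+1}$ on the next strip. This closes the induction for large $M$.

Now set

$$\Psi(t,\theta)=e^{-i\int\lambda\,dt}\sum_{k=0}^nh^{-k}\xi_k .$$

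The recursion gives $(i\partial_t-K)\Psi=i\,e^{-i\int\lambda\,dt}\,h^{-n-1}\xi_n'$. Since $\dot\Theta=\nu$, the vector $\Psi(t,\Theta(t))$ solves the physical Schrödinger equation with the same residual, evaluated at $\theta=\Theta(t)$. The $H^1$ norm controls pointwise values. For $h\ge3Mn$, Duhamel's formula therefore bounds the accumulated error by

$$Cn(Mn/h)^n\le Cn\,3^{-n}\le Ce^{-n}.$$

At $x=\pm S$, every weight $w_k$ is at most $e^{-n}$, and $p$ is within $Ce^{-n}$ of its endpoint. For $k\ge1$ we also have $|f_k(-S)|\le C(Mn)^ke^{-n}$. By (6), $\Psi$ starts within $Ce^{-n}$ of $v(0,\cdot)$ and ends within $Ce^{-n}$ of a multiple of $v(1,\cdot)$.

A normalized Floquet eigenvector has unit norm at every $\theta$. Unitarity then shows that this multiple has modulus $1+O(e^{-n})$. ∎
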